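\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A composition theorem for Legendre and Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Schur--Szeg\H{o} composition theorem for Legendre expansions, with $[-1,1]$ and its confocal ellipses in place of circles. This solves the P\'olya--Schur problem on $[-1,1]$ for operators that are diagonal in the Legendre basis: in each degree, a single test polynomial suffices. For the Jacobi basis $P_j^{(\alpha,0)}$, the composition theorem holds in degree $n$ exactly when $\alpha$ is a nonnegative integer or $\alpha\ge n-1$. It fails for every ultraspherical basis $P_j^{(\alpha,\alpha)}$ with $\alpha>0$.
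\end{abstract}

\maketitle

\section*{Introduction}

The Schur--Szeg\H{o} composition of $\sum a_jz^j$ and $\sum b_jz^j$ in degree $n$ is $\sum\binom nj^{-1}a_jb_jz^j$. Szeg\H{o} \cite{Sz22} showed that if the two factors have their zeros in $|z|\le\rho$ and $|z|\le\sigma$, then the composition has its zeros in $|z|\le\rho\sigma$. De Bruijn and Springer \cite{dBS} proved the corresponding inequality for Mahler measures. Results of this kind allow a diagonal operator to be tested on the single polynomial $(1+z)^n$, as in the classification of multiplier sequences by P\'olya and Schur \cite{PS}.

Borcea and Br\"and\'en \cite{BB1} classified the linear operators that preserve polynomials with zeros in a closed circular domain or on its boundary. The case of an interval is among the problems they left open. Following Tur\'an \cite{Tu}, one expects to study zeros in a given region through an expansion adapted to it, which for $[-1,1]$ means Legendre or Jacobi polynomials. Iserles and Saff \cite{IS} studied particular transformations of orthogonal expansions. Leake \cite{Le} treated interval preservers that also preserve real-rootedness. Multiplier sequences for the whole real line were classified for Laguerre bases in \cite{BO}, and were investigated for the Legendre basis in \cite{BDFU}.

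Here we settle the interval problem for Legendre multipliers, and obtain the full composition theorem for complex zeros. Fix $n\ge1$ and $\alpha,\beta>-1$, and write $P_j=P_j^{(\alpha,\beta)}$. For
\[
 f=\sum_{j=0}^n f_jP_j,\qquad g=\sum_{j=0}^n g_jP_j,\qquad (x-1)^n=\sum_{j=0}^n u_jP_j,
\]
we define
\begin{equation}\label{eq:def}
 f*g=\sum_{j=0}^n\frac{f_jg_j}{u_j}\,P_j .
\end{equation}
All the $u_j$ are nonzero. In the Legendre case $\alpha=\beta=0$, they are
\[
 u_j=(-1)^{n-j}\,\frac{2^n(2j+1)\,n!^2}{(n-j)!\,(n+j+1)!}.
\]
For $x=\cos\theta\in\C$, put $\rho(x)=e^{|\operatorname{Im}\theta|}$. Thus $\rho=1$ on $[-1,1]$, and the other level curves of $\rho$ are the ellipses with foci $\pm1$. If $f$ has degree $n$, let $\rho_1(f)\ge\dots\ge\rho_n(f)$ be the values of $\rho$ at its zeros. Finally, put
\[
 W_n=\{0,1,\dots,n-1\}\cup(n-1,\infty).
\]

\begin{thm}[Theorems \ref{thm:interval}, \ref{thm:mult} and \ref{thm:ellipse}]
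Let $\beta=0$.

{\rm(i)} The polynomials of degree $n$ with all zeros in $[-1,1]$ are closed under $*$ if and only if $\alpha\in W_n$.

{\rm(ii)} If $\alpha\in W_n$, then all complex polynomials $f,g$ of degree $n$ satisfy
\[
 \prod_{i=1}^k\rho_i(f*g)\le\prod_{i=1}^k\rho_i(f)\rho_i(g)\qquad(1\le k\le n).
\]

{\rm(iii)} Let $\alpha\in W_n$, and let $TP_j=\gamma_jP_j$ with $\gamma_n\ne0$. Then $T$ preserves the polynomials of degree $n$ with all zeros in $[-1,1]$ if and only if $T[(x-1)^n]$ has all its zeros in $[-1,1]$.
\end{thm}

Since $0\in W_n$, the Legendre case holds in every degree. Theorem \ref{thm:mult} also covers $\gamma_n=0$.

The operators in (iii) need not preserve real-rootedness, so they are not described by the criteria for the real line. For example, take Legendre polynomials, $n=2$, and $\gamma_j=j(j+1)+c$ with $c>2$. Then
\[
 T[(x-y)^2]=(6+c)x^2-2(2+c)yx+cy^2-2 .
\]
The zeros lie in $[-1,1]$ when $y=1$, but are nonreal when $y$ is large.

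The set $W_n$ is the Gindikin--Wallach set of the cone of positive Hermitian $n\times n$ matrices. Its continuous part also occurs in the convolution algebras that Remling and R\"osler \cite{RR} derive from compact Grassmannians.

The central statement is (i). We first show that the structure constants of $*$ in the Bernstein basis are generated by a product of two terminating Gauss series. After a quadratic substitution, each series defines a linear map whose symbol is a product of $2\times2$ determinants with no zeros in the upper half-plane. We then encode $f$ and $g$ by stable polynomials in two variables each, and apply the multivariate theorem of \cite{BB2}. The use of bivariate stable polynomials for a convolution in one variable is an idea of Gribinski and Marcus \cite{GM}, who developed it for the rectangular version of the finite free convolutions of \cite{MSS}. Statement (ii) is deduced from (i) by a Phragm\'en--Lindel\"of argument.

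We do not settle the interval problem for arbitrary linear operators, or the classification of Legendre multipliers for the whole line. For $\beta\ne0$ we prove only necessary conditions: closure under $*$ in all degrees forces $\beta\le0$ and $\alpha-\beta\in\{0,1,2,\dots\}$ (Proposition \ref{prop:nec}). We leave open whether these conditions suffice when $-1<\beta<0$. The Chebyshev case $\alpha=\beta=-\frac12$ follows from Szeg\H{o}'s theorem.

Section \ref{sec:hyp} contains the hypergeometric identities that we need. Section \ref{sec:formula} computes the structure constants. Section \ref{sec:interval} treats zeros in the interval and classifies the multipliers, and Section \ref{sec:ellipse} treats complex zeros.

\section{Formulas for terminating Gauss series}\label{sec:hyp}

We write $(a)_r$ for the rising factorial, and allow any real upper entry in a binomial coefficient. Observe that
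\begin{equation}\label{eq:W}
 W_n=\Bigl\{a\in\R \Bigm| \binom as\ge0\ \text{ for }0\le s\le n\Bigr\},\qquad W_n+1\subset W_n .
\end{equation}
For an integer $0\le i\le n$, a real number $N$, and $M>n-1$, set
\[
 F(i,N;M;X)=\sum_{r=0}^i\frac{(-i)_r(-N)_r}{(-M)_r\,r!}\,X^r .
\]
The condition on $M$ ensures that $\binom Mr>0$ for $0\le r\le n$.

\subsection{The hypergeometric distribution}

The following identity is classical.

\begin{lem}\label{lem:hyp}
We have
\[
 F(i,N;M;1-w)=\binom Mi^{-1}\sum_{l=0}^i\binom Nl\binom{M-N}{i-l}w^l .
\]
In particular, if $\alpha\in W_n$ and $i,j\in\{0,\dots,n\}$, then $F(i,j;n+\alpha;X)>0$ for $X<1$.
\end{lem}

\begin{proof}
Expand $w^l$ in powers of $w-1$. By Vandermonde's identity, the coefficient of $(w-1)^r$ on the right is
\[
 \binom Mi^{-1}\binom Nr\binom{M-r}{i-r}=\binom Nr\binom ir\binom Mr^{-1}.
\]
This is also the coefficient on the left. For the last assertion, the coefficients of the powers of $w$ are nonnegative by \eqref{eq:W}, and their sum is $1$.
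\end{proof}

\subsection{The zeros of $F(n,n;M;X)$}

\begin{lem}\label{lem:kappa}
If $\alpha\in W_n$, then there are $\kappa_1,\dots,\kappa_n\in(0,1]$ such that
\[
 F(n,n;n+\alpha;X)=\prod_{r=1}^n(1-\kappa_rX).
\]
\end{lem}

\begin{proof}
The left side has degree $n$ and constant term $1$. By Lemma \ref{lem:hyp}, it suffices to show that
\[
 h(w)=\sum_{l=0}^n\binom nl\binom{\alpha}{n-l}w^l
\]
has only real nonpositive zeros. By \cite[(4.3.2)]{Sz},
\[
 P_m^{(A,B)}(z)=\Bigl(\frac{z+1}2\Bigr)^m\sum_{l=0}^m\binom{m+A}{m-l}\binom{m+B}{l}w^l,\qquad w=\frac{z-1}{z+1}.
\]
For $A,B>-1$, the left side has $m$ zeros in $(-1,1)$, so the sum has $m$ negative zeros in $w$.

If $\alpha>n-1$, then $h$ is this sum with $(m,A,B)=(n,\alpha-n,0)$. If $\alpha\in\{0,\dots,n-1\}$, then $h$ is $w^{n-\alpha}$ times the sum with $(m,A,B)=(\alpha,n-\alpha,0)$.
\end{proof}

\subsection{The polynomials $B^M_{ij}(c)$}

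For $i,j\in\{0,\dots,n\}$, define
\[
 B^M_{ij}(c)=c^{i+j}(c-1)^{2n-i-j}F(i,j;M;c^{-2}).
\]
This is a polynomial in $c$, because the series stops at $r=\min(i,j)$. Let $\HH$ denote the open upper half-plane.

\begin{lem}\label{lem:symbol}
{\rm(i)} Let $M=n+\alpha$ with $\alpha\in W_n$, and take $\kappa_r$ as in Lemma \ref{lem:kappa}. Then
\begin{align*}
 &\sum_{i,j=0}^n\binom ni\binom nj a^i(1-a)^{n-i}b^j(1-b)^{n-j}B^M_{ij}(c)\\
 &\qquad=\prod_{r=1}^n\bigl\{(c-1+a)(c-1+b)-\kappa_rab\bigr\}.
\end{align*}

{\rm(ii)} If $0\le\kappa\le1$ and $z,a,b\in\HH$, then $(z+a)(z+b)-\kappa ab\ne0$.
\end{lem}

\begin{proof}
We use
\[
 \sum_{i=0}^n\binom ni(-i)_r\,\xi^i\eta^{n-i}=(-n)_r\,\xi^r(\xi+\eta)^{n-r}
\]
with $\xi=ac$ and $\eta=(1-a)(c-1)$, so that $\xi+\eta=c-1+a$. We treat the sum over $j$ in the same way. The left side of (i) becomes
\[
 \sum_{r=0}^n\frac{(-n)_r^2}{(-M)_r\,r!}(ab)^r\bigl\{(c-1+a)(c-1+b)\bigr\}^{n-r},
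\]
and Lemma \ref{lem:kappa} gives (i).

For (ii), choose orthogonal projections $P,Q$ of rank one on $\C^2$ with $\operatorname{tr}PQ=\kappa$. Then
\[
 (z+a)(z+b)-\kappa ab=\det(zI+aP+bQ).
\]
This matrix has positive definite imaginary part, so it is invertible.
\end{proof}

\section{Explicit formulas for the composition}\label{sec:formula}

In this section and in the proofs of the next, we use the variable $t=(1-x)/2$ and identify $f(x)$ with $(-2)^{-n}f(1-2t)$. Monic polynomials of degree $n$ remain monic, the interval becomes $[0,1]$, and $(x-1)^n$ becomes $t^n$.

\subsection{The Jacobi operator}

The polynomial $P_j(1-2t)$ is an eigenfunction of
\[
 L=t(t-1)\frac{d^2}{dt^2}+\bigl\{(\alpha+\beta+2)t-(\alpha+1)\bigr\}\frac d{dt}
\]
with eigenvalue $\lambda_j=j(j+\alpha+\beta+1)$. We have
\begin{equation}\label{eq:lower}
\begin{split}
 (L-\lambda_m)\,t^m&=-m(m+\alpha)\,t^{m-1},\\
 (L-\lambda_m)(t-1)^m&=m(m+\beta)(t-1)^{m-1}.
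\end{split}
\end{equation}
Hence $t^n$ is a cyclic vector for $L$ on the polynomials of degree at most $n$. It follows that no $u_j$ in \eqref{eq:def} vanishes.

By its definition, $*$ is commutative and associative, has unit $t^n$, and satisfies
\begin{equation}\label{eq:comm}
 L(f*g)=(Lf)*g .
\end{equation}
For each $m\le n$, the polynomials of degree at most $m$ form an ideal. The composition of two monic polynomials of degree $n$ is monic of degree $n$.

We work in the basis
\[
 e_i=t^{n-i}(t-1)^i\qquad(0\le i\le n).
\]
Since $t-a=(1-a)t+a(t-1)$, we have $\prod_{l=1}^n(t-a_l)=\sum_ip_ie_i$, where
\begin{equation}\label{eq:bern}
 \sum_{i=0}^np_i\,\xi^{n-i}\eta^i=\prod_{l=1}^n\bigl\{(1-a_l)\xi+a_l\eta\bigr\}.
\end{equation}
If all $a_l$ lie in $[0,1]$, then the $p_i$ are nonnegative and have sum $1$.

\begin{lem}\label{lem:tri}
Put $b_i=(n-i)(n-i+\alpha)$ and $c_i=i(i+\beta)$. Then
\[
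 (L-\lambda_n)e_i=b_i(e_{i+1}-e_i)+c_i(e_{i-1}-e_i).
\]
\end{lem}

\begin{proof}
The rational function $Le_i/e_i$ tends to $\lambda_n$ at infinity. Its only possible poles are simple poles at $0$ and $1$, with residues $-b_i$ and $c_i$. Now use $e_i/t=e_i-e_{i+1}$ and $e_i/(t-1)=e_{i-1}-e_i$.
\end{proof}

\subsection{The structure constants for $\beta=0$}

For $\beta=0$ and integral $\alpha$, the numbers $b_i,c_i$ form the intersection array of a Johnson graph; see \cite[\S9.1]{BCN}. We use this to compute $*$.

\begin{prop}\label{prop:struct}
Let $\beta=0$ and $M=n+\alpha$. If $t=1-c^2$, then
\[
 t^n\,(e_i*e_j)(t)=B^M_{ij}(c)\,B^n_{ij}(-c).
\]
Equivalently, with $y=(t-1)/t$ and $X=1/(1-t)$,
\begin{equation}\label{eq:struct}
 (e_i*e_j)(t)=t^ny^{i+j}F(i,j;M;X)\,F(i,j;n;X).
\end{equation}
\end{prop}

\begin{proof}
The two formulas are equivalent because
\[
 c^{2(i+j)}(c^2-1)^{2n-i-j}=t^{2n}y^{i+j}.
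\]
By Lemma \ref{lem:tri}, we can write $e_i=v_i(L)e_0$, where the coefficients of the polynomial $v_i$ are rational in $\alpha$. Then $e_i*e_j=v_i(L)e_j$. Both sides of \eqref{eq:struct} are therefore rational in $\alpha$, and we may assume that $\alpha$ is a nonnegative integer.

Consider the subsets of size $n$ of a set of size $n+M$, with distance $d(U,V)=|U\setminus V|$. Let $A_i$ be the stochastic matrix that moves a subset to a uniformly chosen subset at distance $i$. Each subset has $nM$ neighbours. If $d(U,V)=i$, then $b_i$ neighbours of $U$ are at distance $i+1$ from $V$, and $c_i$ are at distance $i-1$. Hence
\[
 nM(A_1-I)A_i=b_i(A_{i+1}-A_i)+c_i(A_{i-1}-A_i).
\]
Comparing with Lemma \ref{lem:tri}, and using \eqref{eq:comm} and the cyclicity of $e_0$, we see that $e_i\mapsto A_i$ is an isomorphism of algebras onto the span of the $A_i$.

Now fix $V$, and choose $U,U'$ independently and uniformly at distances $i,j$ from $V$. Since $e_l=t^ny^l$, the isomorphism gives
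\[
 e_i*e_j=t^n\,\mathbf E\bigl[y^{d(U,U')}\bigr].
\]
Let $l_1$ be the number of points of $V$ missing from both $U$ and $U'$. Let $l_2$ be the number of points outside $V$ that belong to both. Then
\[
 d(U,U')=i+j-l_1-l_2 .
\]
The variables $l_1,l_2$ are independent and hypergeometric. By Lemma \ref{lem:hyp},
\[
 \mathbf E[w^{l_1}]=F(i,j;n;1-w),\qquad \mathbf E[w^{l_2}]=F(i,j;M;1-w).
\]
Taking $w=1/y$, so that $1-w=X$, we obtain \eqref{eq:struct}.
\end{proof}

\section{Zeros in the interval}\label{sec:interval}

\subsection{Necessary conditions}

\begin{prop}\label{prop:nec}
Let $\alpha,\beta>-1$. Suppose that the polynomials of degree $n$ with all zeros in $[-1,1]$ are closed under $*$. Then $\alpha-\beta\in W_n$. If $n\ge2$, then also
\begin{equation}\label{eq:disc}
 (2n+\alpha-\beta-2)^2\ge4(1+\beta)(n-1)(n-1+\alpha).
\end{equation}
In particular, closure fails for every $n\ge2$ when $\alpha=\beta>0$. Closure in all degrees requires $\beta\le0$ and $\alpha-\beta\in\{0,1,2,\dots\}$.
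\end{prop}

\begin{proof}
Put $M=n+\alpha$ and $N=n+\beta$. Starting from $e_n*t^n=(t-1)^n$, equations \eqref{eq:lower} and \eqref{eq:comm} give
\[
 e_n*t^{n-r}=(-1)^r\frac{(-N)_r}{(-M)_r}(t-1)^{n-r}.
\]
Expanding $e_n$ in powers of $t$ and applying Lemma \ref{lem:hyp}, we find
\[
 e_n*e_n=(t-1)^nF\Bigl(n,N;M;\frac1{1-t}\Bigr)
 =\binom Mn^{-1}\sum_{l=0}^n\binom Nl\binom{\alpha-\beta}{n-l}e_{n-l}.
\]
By \eqref{eq:bern}, these coefficients must be nonnegative. Since $\binom Nl>0$, we get $\alpha-\beta\in W_n$ from \eqref{eq:W}.

Next, Lemma \ref{lem:tri} gives $b_0e_1=(L-\lambda_n+b_0)e_0$. Hence
\[
 b_0\,(e_1*e_1)=c_1e_0+(b_0-b_1-c_1)e_1+b_1e_2 .
\]
The quadratic $c_1+(b_0-b_1-c_1)y+b_1y^2$ must have real zeros, which is \eqref{eq:disc}.

The left side of \eqref{eq:disc} minus the right side equals $-4\beta(n-1)(n+\beta)$ when $\alpha=\beta$. For any fixed $\alpha,\beta$, it equals $-4\beta n^2+O(n)$. The remaining assertions follow.
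\end{proof}

\subsection{The composition theorem}

A polynomial in several complex variables is called \emph{stable} if it does not vanish when all its variables lie in $\HH$. We need the following part of a theorem of Borcea and Br\"and\'en.

\begin{prop}[{\cite[Theorem 1.1]{BB2}}]\label{prop:BB}
Let $S$ be a linear map from the polynomials in $z_1,\dots,z_m$ of degree at most $n$ in each variable to $\C[c]$. Suppose that
\[
 S\bigl[(z_1+w_1)^n\cdots(z_m+w_m)^n\bigr]
\]
is a stable polynomial in $c,w_1,\dots,w_m$. Then $S$ maps every stable polynomial to a stable polynomial or to zero.
\end{prop}

\begin{thm}\label{thm:interval}
Let $\beta=0$. The polynomials of degree $n$ with all zeros in $[-1,1]$ are closed under $*$ if and only if $\alpha\in W_n$.
\end{thm}

\begin{proof}
Necessity is contained in Proposition \ref{prop:nec}. Assume that $\alpha\in W_n$, and put $M=n+\alpha$. Let
\[
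 f=\prod_{l=1}^n(t-a_l)=\sum_ip_ie_i,\qquad g=\prod_{l=1}^n(t-a'_l)=\sum_jq_je_j,
\]
with $a_l,a'_l\in[0,1]$. We must show that $f*g$ has all its zeros in $[0,1]$.

\medskip\noindent
\textit{Step 1.} Put $E_i(z)=z^{n-i}(z+1)^i$. These polynomials form a basis in degree at most $n$, and
\[
 (z+a)^n=\sum_{i=0}^n\binom nia^i(1-a)^{n-i}E_i(z).
\]
Define a linear map $S$ on polynomials in four variables by
\[
 S\bigl[E_i(z_1)E_j(z_2)E_{i'}(-z_3)E_{j'}(-z_4)\bigr]=B^M_{ij}(c)\,B^n_{i'j'}(-c).
\]
We apply Lemma \ref{lem:symbol}(i) twice. First we take $(a,b)=(w_1,w_2)$. Then we replace $\alpha,c$ by $0,-c$ and take $(a,b)=(-w_3,-w_4)$; here every $\kappa_r$ equals $1$. This gives
\begin{align*}
 S\Bigl[\prod_{m=1}^4(z_m+w_m)^n\Bigr]
 &=\prod_{r=1}^n\bigl\{(c-1+w_1)(c-1+w_2)-\kappa_rw_1w_2\bigr\}\\
 &\qquad\times(c+1)^n(c+1+w_3+w_4)^n .
\end{align*}
This polynomial is stable by Lemma \ref{lem:symbol}(ii). Thus Proposition \ref{prop:BB} applies to $S$.

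\medskip\noindent
\textit{Step 2.} By \eqref{eq:bern}, with $\xi=-zz'$ and $\eta=(z+1)(1-z')$,
\[
 \widehat f(z,z'):=\sum_{i=0}^np_iE_i(z)E_i(-z')
 =(-1)^n\prod_{l=1}^n\bigl\{(z+a_l)(z'-a_l)-a_l(1-a_l)\bigr\}.
\]
A product of two elements of $\HH$ is never a nonnegative real number, so $\widehat f$ is stable. The polynomial $\widehat g$, defined in the same way, is also stable.

By Proposition \ref{prop:struct}, with $t=1-c^2$,
\[
 S\bigl[\widehat f(z_1,z_3)\,\widehat g(z_2,z_4)\bigr]
 =\sum_{i,j=0}^np_iq_jB^M_{ij}(c)B^n_{ij}(-c)=t^n(f*g)(t).
\]
This is not the zero polynomial, because $f*g$ is monic. It is therefore nonzero for every $c\in\HH$. The map $c\mapsto1-c^2$ takes $\HH$ onto $\C\setminus(-\infty,1]$. Hence all zeros of $f*g$ lie in $(-\infty,1]$.

\medskip\noindent
\textit{Step 3.} Let $t<0$. In \eqref{eq:struct} we then have $y>1$ and $0<X<1$. Lemma \ref{lem:hyp} shows that $t^{-n}(e_i*e_j)(t)>0$ for all $i,j$. The numbers $p_iq_j$ are nonnegative and have sum $1$, so $t^{-n}(f*g)(t)>0$. This excludes negative zeros and finishes the proof.
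\end{proof}

\subsection{The classification of multipliers}

We return to the variable $x$.

\begin{thm}\label{thm:mult}
Let $\beta=0$ and $\alpha\in W_n$, and let $TP_j=\gamma_jP_j$ with $\gamma_0,\dots,\gamma_n\in\C$. The following are equivalent.

{\rm(a)} Whenever $f$ has degree $n$ and all its zeros in $[-1,1]$, the polynomial $Tf$ is zero or has all its zeros in $[-1,1]$.

{\rm(b)} Either at most one $\gamma_j$ is nonzero, or $\gamma_n\ne0$ and $T[(x-1)^n]$ has all its zeros in $[-1,1]$.
\end{thm}

\begin{proof}
We have $Tf=T[(x-1)^n]*f$. If $\gamma_n\ne0$, the equivalence therefore follows from Theorem \ref{thm:interval}. If at most one $\gamma_j$ is nonzero, then (a) holds because each $P_j$ has its zeros in $(-1,1)$.

In the remaining case, $\gamma_n=0$ and $\gamma_j\gamma_m\ne0$ for some $j<m<n$. The zeros of $P_n$ are simple and lie in $(-1,1)$. The same is true of
\[
 f_\varepsilon=P_n+\varepsilon P_j+\varepsilon^2P_m
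\]
for small $\varepsilon>0$. But $\varepsilon^{-1}Tf_\varepsilon=\gamma_jP_j+\varepsilon\gamma_mP_m$ has a zero that tends to infinity as $\varepsilon\to0$. So (a) fails.
\end{proof}

If $\alpha$ is a nonnegative integer, the theorem applies for every $n$. It then classifies the infinite sequences $(\gamma_j)_{j\ge0}$ that preserve zeros in $[-1,1]$, by requiring (b) in each degree.

\section{Zeros in ellipses}\label{sec:ellipse}

For a monic polynomial $f$ of degree $n$, put
\[
 G_k(f)=\sum_{i=1}^k\log\rho_i(f)\qquad(0\le k\le n),
\]
and let $[f]_r$ denote the coefficient of $x^{n-r}$ in $f$.

\subsection{Coefficients and zeros}

\begin{lem}\label{lem:coef}
{\rm(i)} We have $|[f]_r|\le2^ne^{G_r(f)}$.

{\rm(ii)} Let $d_1\ge\dots\ge d_n\ge0$, and put $m_r=d_1+\dots+d_r$. If $|[f]_r|\le Ce^{m_r}$ for $0\le r\le n$, then
\[
 G_k(f)\le m_k+\log\bigl(3^n(n+1)C\bigr)\qquad(1\le k\le n).
\]
\end{lem}

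\begin{proof}
For $x\in\C$ we have $|x|\le\rho(x)\le3\max(1,|x|)$. The first inequality gives (i).

For (ii), let $x_1,\dots,x_n$ be the zeros of $f$, and put $R=e^{d_k}\ge1$. The sequence $e^{m_r}R^{n-r}$ attains its maximum at $r=k$. Jensen's formula therefore gives
\[
 3^{-k}e^{G_k(f)}R^{n-k}\le\prod_{i=1}^n\max(R,|x_i|)
 \le\max_{|x|=R}|f(x)|\le(n+1)Ce^{m_k}R^{n-k}.\qedhere
\]
\end{proof}

\subsection{The inequality for complex zeros}

\begin{thm}\label{thm:ellipse}
Let $\beta=0$ and $\alpha\in W_n$. For complex polynomials $f,g$ of degree $n$, we have
\[
 \prod_{i=1}^k\rho_i(f*g)\le\prod_{i=1}^k\rho_i(f)\rho_i(g)\qquad(1\le k\le n).
\]
\end{thm}

\begin{proof}
We may take $f$ and $g$ monic. Write their zeros as
\[
 \cos(\theta_l+\sqrt{-1}\,\tau_l)\quad\text{and}\quad\cos(\theta'_l+\sqrt{-1}\,\tau'_l),
\]
where $\theta_l,\theta'_l\in\R$, $\tau_l=\log\rho_l(f)$ and $\tau'_l=\log\rho_l(g)$. For $\operatorname{Im}\zeta\ge0$, define
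\[
 f_\zeta=\prod_{l=1}^n\bigl(x-\cos(\theta_l+\zeta\tau_l)\bigr),\qquad
 g_\zeta=\prod_{l=1}^n\bigl(x-\cos(\theta'_l+\zeta\tau'_l)\bigr),
\]
and put $U(\zeta)=G_k(f_\zeta*g_\zeta)$. The function $U$ is continuous. It vanishes on $\R$ by Theorem \ref{thm:interval}.

The polynomial $f_\zeta*g_\zeta$ is monic, and its coefficients are entire in $\zeta$. Outside a discrete set, its zeros, listed with multiplicity, are locally holomorphic functions of $\zeta$. The function $\log\rho$ is subharmonic on $\C$. Thus, outside that set, $U$ is locally a maximum of finitely many sums of subharmonic functions. By continuity, $U$ is subharmonic on all of $\HH$.

The polynomials of degree less than $n-r$ form an ideal for $*$. Hence $[f_\zeta*g_\zeta]_r$ is a fixed bilinear form in the coefficients $[f_\zeta]_s$ and $[g_\zeta]_{s'}$ with $s,s'\le r$. Since $G_s(f_\zeta)=G_s(f)\operatorname{Im}\zeta$, and likewise for $g$, Lemma \ref{lem:coef}(i) yields
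\[
 \bigl|[f_\zeta*g_\zeta]_r\bigr|\le C\exp\bigl\{(G_r(f)+G_r(g))\operatorname{Im}\zeta\bigr\},
\]
where $C$ depends only on $n$ and $\alpha$.

Apply Lemma \ref{lem:coef}(ii) with $d_l=(\tau_l+\tau'_l)\operatorname{Im}\zeta$. It shows that the subharmonic function
\[
 U(\zeta)-\bigl(G_k(f)+G_k(g)\bigr)\operatorname{Im}\zeta
\]
is bounded above on $\HH$. This function vanishes on $\R$, so it is nonpositive by the Phragm\'en--Lindel\"of principle. Taking $\zeta=\sqrt{-1}$ proves the theorem.
\end{proof}

The case $k=1$ is the analogue for ellipses of Szeg\H{o}'s theorem. For $k=n$, put
\[
 \|f\|_0=\exp\Bigl(\frac1\pi\int_{-1}^1\frac{\log|f(x)|}{\sqrt{1-x^2}}\,dx\Bigr).
\]
Since $\|x-a\|_0=\rho(a)/2$, the theorem gives the analogue of the de Bruijn--Springer inequality:
\[
 \|f*g\|_0\le2^n\,\|f\|_0\,\|g\|_0 .
\]
Equality holds whenever $f$ and $g$ have all their zeros in $[-1,1]$. If $\alpha\notin W_n$, then Theorem \ref{thm:interval} shows that the inequality of Theorem \ref{thm:ellipse} fails for every $k$.

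\end{document}
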